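# One single-server queue suffices: a short proof of perfect sampling for the GI/GI/c queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Dong and Pei showed that the stationary GI/GI/c queue can be sampled exactly, with finite mean coalescence time when interarrival and service times have $2+\epsilon$ moments. We give a short, elementary proof that needs only second moments. The key step is a pathwise bound on any stable $c$-server queue by one stable single-server queue fed by the same customers. This bound also gives a direct sampler, with no auxiliary multi-server system, whose expected cost is finite whenever the service time has finite variance.

## 1. Introduction

**Previous results.** Write $A$ for an interarrival time and $V$ for a service time. Perfect samplers for the multi-server queue with Poisson arrivals are due to Sigman [10, 11] and to Connor and Kendall [5]. I know of two proofs for renewal arrivals. Both use dominated coupling from the past [8].

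- Blanchet, Dong and Pei [2] dominate the queue by a system with server vacations. They prove that the coalescence time has finite mean if $EA^{2+\epsilon}$ and $EV^{2+\epsilon}$ are finite. The argument uses positive Harris recurrence of the workload chain, a Lyapunov function and a cycle decomposition.
- Blanchet, Pei and Sigman [3] dominate the queue by a random-assignment system with reordered service times. They prove finite expected cost if $EV^{2+\epsilon}<\infty$ and $P(A>V)>0$. Without the last condition, they bound the coalescence time by the argument of [2].

Both proofs rely on the sampler of Blanchet and Wallwater [4] for a random walk and its future maxima. That sampler combines milestone events, a random dyadic time scale and a mixture of three changes of measure. Its cost bound requires $2+\epsilon$ moments.

**What is new.** Three short lemmas replace this machinery.

1. Lemma 1 bounds the whole workload vector by a single Lindley recursion. It replaces the Markov chain theory.
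2. Lemma 2 shows that a run of favourable customers erases any bounded initial state.
3. Lemma 3 samples a random walk together with a bound on its entire future. It replaces [4].

They yield a direct sampler (Theorem 1) and the full theorem of [2], for its own vacation system, with $\epsilon=0$ (Theorem 2).

I have not found Lemma 1 or the sampler of Lemma 3 in the literature. Single-server domination was used in [10] under the stronger condition $EV<EA$. Lemma 2 is a version of a classical argument [1, §XII.2], also used in [2]. The path reversals in Lemma 3 are classical random walk duality [6, §XII.2], [12].

Besides the law of large numbers, Wald's identity and the definition of a stationary renewal process, the proofs use one textbook fact [9], [1, Theorem X.2.1]:

**(K)** The supremum of a random walk whose steps have negative mean and finite variance has finite mean.

## 2. Setting and results

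Let $A,V>0$ be independent, with finite means $a$ and $v$ satisfying $v<ca$. Customers arrive at the points $\dots<t_{-1}<t_0<0<t_1<\cdots$ of a time-stationary renewal process. The gaps $A_n=t_{n+1}-t_n$ are independent. They are copies of $A$ for $n\ne0$, while $A_0$ is size-biased and split uniformly by the origin. The service times $V_n$ are iid copies of $V$, independent of the arrivals. There are $c$ servers, and service is first-come-first-served.

If a customer sees the sorted workload vector $w=(w^{(1)}\le\dots\le w^{(c)})$, the next customer sees
$$\Phi(w;A,V)=\operatorname{sort}\big((w+Ve_1-A\mathbf 1)^+\big),\qquad e_1=(1,0,\dots,0).$$
Let $W_{k,n}(w)$ be the vector seen by customer $n\ge k$ when customer $k$ sees $w$. It is nondecreasing in $w$, since $\Phi$ is. Write $\|w\|$ for the largest coordinate of $w$.

The *state* of a queue consists of the number waiting, the sorted residual service times and the time since the last arrival. We use the following observation.

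**(O)** If two queues receive the same customers from $n$ on, and customer $n$ sees $w$ in both, then their states agree from time $t_n+w^{(1)}$ on.

Indeed, all earlier customers have entered service by that time, and those still present leave at the times $t_n+w^{(i)}$.

Put $W_n=\lim_{k\to-\infty}W_{k,n}(0)$. Let $Z(t)$ be the limit, as $u\to-\infty$, of the state at time $t$ of the queue started empty at time $u$.

We charge unit cost for real arithmetic, uniform variables, and draws from the laws of $A$, $V$ and their size-biased versions. Size-biased draws are already needed to generate a stationary renewal process. As in [2], the laws are known, so an algorithm may use finitely many constants that depend on them (see the remark in §4).

**Theorem 1.** *The limits $W_n$ and $Z(t)$ exist almost surely, and $(W_n)_{n\le0}$ and $Z$ are stationary. The algorithm of §5 terminates almost surely and returns $(W_0,Z(0))$. If $EV^2<\infty$, its expected cost is finite.*

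### The vacation system of [2]

Give each server a stationary renewal process of *epochs*, with gaps distributed as $V$. These processes are independent of each other and of the arrivals, so almost surely no two of the $c+1$ processes share a point. Each epoch begins an *activity*, which lasts until the same server's next epoch. The activity serves the longest-waiting customer if there is one, and is a vacation otherwise.

Let $X(s)$ be the number of arrivals minus the number of epochs in $(-s,0]$. Then $X(s)\to-\infty$, and the stationary number waiting is
$$Q_v(-t)=\sup_{s\ge t}X(s)-X(t),\qquad t\ge0. \tag{1}$$
Customer $n$ starts service at $\sigma_n$, the $Q_v(t_n)$-th epoch after $t_n$. In this system, $V_n$ is *defined* as the length of the activity that begins at $\sigma_n$. Let $y_n^i$ be the first epoch of server $i$ in $[\sigma_n,\infty)$, and put
$$\widehat W_n=\operatorname{sort}(y_n^1-t_n,\dots,y_n^c-t_n).$$
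Say that $\kappa\le0$ *passes* if, for some $n\in[\kappa,0]$,
$$W_{\kappa,n}(\widehat W_\kappa)=W_{\kappa,n}(0)\quad\text{and}\quad t_n+W^{(1)}_{\kappa,n}(0)\le0. \tag{2}$$

**Theorem 2** (Theorem 1 of [2], with $\epsilon=0$). *Suppose $EA^2,EV^2<\infty$. The $V_n$ just defined are iid copies of $V$, independent of the arrivals, and the following hold.*

- **Fact I.** *For any $t\ge0$, one can sample the $c+1$ point processes on $[-t,t]$ jointly with $\sup_{s\ge t}X(s)$, and then extend the sample to larger $t$.*
- **Fact II.** *$W_{k,n}(0)\le W_n\le W_{k,n}(\widehat W_k)$ for all $k\le n$.*
- **Fact III.** *Almost surely some $\kappa$ passes, and this can be detected.*
- **Fact IV.** *If $\kappa$ passes, the GI/GI/c queue started at $t_\kappa$ in the state of the vacation system is in the stationary state $Z(0)$ at time $0$. Also $W_{\kappa,j}(0)=W_j$ for all $j\ge0$.*

*For the largest $\kappa$ that passes, $T=-t_\kappa$ satisfies $ET<\infty$.*

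Our customer $0$ is customer $-1$ in [2], and $\widehat W$ is $W_v$ there. One index in [2] needs correcting. The vector with the customer-stationary law is $W_0$, not $W_1$, because $A_0$ is size-biased. Fact IV computes both vectors.

## 3. Two deterministic lemmas

For $K>0$ define
$$x_K(A,V)=\max(V/c,\;V-K)-\min(A,K),$$
$$f(w)=\max(\bar w,\;\|w\|-K),$$
where $\bar w$ is the average coordinate of $w$. Thus $\|w\|-K\le f(w)\le\|w\|$.

**Lemma 1.** $f(\Phi(w;A,V))\le\max\{(c-1)K,\; f(w)+x_K(A,V)\}$.

*Proof.* Let $u=w+Ve_1$. Then $\bar u=\bar w+V/c$. Since $w^{(1)}\le\bar w$, we also have $\|u\|\le\max(\|w\|,\bar w+V)$. Hence
$$f(u)\le f(w)+\max(V/c,V-K).$$
Let $z=(u-A\mathbf 1)^+$. It suffices to show that $f(z)\le\max\{(c-1)K,\,f(u)-A\}$.

If $z$ has no zero coordinate, then $f(z)=f(u)-A$. Otherwise $\bar z\le\|z\|-\|z\|/c$. In that case, $\|z\|\le cK$ gives $f(z)\le(c-1)K$, while $\|z\|>cK$ gives $f(z)=\|z\|-K\le f(u)-A$. ∎

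So $f-(c-1)K$ is dominated by the Lindley recursion $L\mapsto(L+x_K)^+$. This recursion is stable for large $K$, because $Ex_K\to v/c-a<0$ by dominated convergence.

Call customer $n$, or the pair $(A_n,V_n)$, *good* if $A_n\ge a$ and $V_n\le v$. This has positive probability.

**Lemma 2.** *Let $M\ge0$ and $r=c+\lceil M/(a-v/c)\rceil$. If customers $k,\dots,k+r-1$ are good, then $W_{k,k+r}(w)$ is the same for all $w$ with $\|w\|\le M$, and its first coordinate is $0$.*

*Proof.* Relabel so that $k=0$ and $t_0=0$. The numbers $d_n=\max(t_n,\,M+nv/c)$, $0\le n\le r$, increase. They satisfy $d_j+v\le d_{j+c}$, because $t_{j+c}-t_j\ge ca>v$.

We claim that customer $n$ starts service by time $d_n$. The initial work is finished by then. By induction, every customer $j\le n-c$ has left by time $d_j+v\le d_n$. So at most $c-1$ predecessors of $n$ remain at time $d_n$, which proves the claim.

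For $n\ge r-c$ we have $t_n\ge na\ge M+nv/c$, so $d_n=t_n$. Customer $r$ can therefore find only the $c-1$ customers $r-c+1,\dots,r-1$, each of whom started service on arrival. ∎

## 4. Sampling a random walk with a bound on its future

**Lemma 3.** *Let $x=x(A,V)$ satisfy $-K\le x\le K+V$ and $Ex\le-\delta<0$. One can generate iid copies $\xi_1,\xi_2,\dots$ of $(A,V)$ in consecutive finite pieces with the following properties.*

1. *Put $S_n=x(\xi_1)+\dots+x(\xi_n)$. There is a constant $B$ such that, whenever a piece ends at $n$, we have $S_j\le S_n+B$ for all $j\ge n$.*
2. *The pieces after the first are nonempty and iid, with finite expected cost. The first has finite expected cost if $EV^2<\infty$.*

*Proof.* We round the walk up to one whose only downward step is $-1$, and build that walk from reversed first-passage paths.

**Rounding.** Group the pairs into blocks of length $m$. Let $\Delta$ be the sum of $x$ over a block, and put
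$$h=m\delta/2,\qquad Y=(\lceil\Delta/h\rceil+1)^+.$$
Then $\Delta\le h(Y-1)$ and $Y\le(\Delta/h+2)^+\le(\Delta-E\Delta)^+/h$. By the $L^1$ law of large numbers, we can fix $m$ so that $\rho:=EY\le1/2$.

Let $\mu$ be the law of a block. If $\rho>0$, we can also sample the biased law $Y\mu/\rho$. Indeed,
$$Y\le\bar Y:=2+\sum_{i=1}^m(K+V_i)/h.$$
To draw from the $\bar Y$-biased law, take an ordinary block and, with probability $mv/(hE\bar Y)$, replace a uniformly chosen $V_i$ by a size-biased copy. Accept the result with probability $Y/\bar Y$, and repeat until acceptance.

For a sequence of blocks put $H_n=\sum_{i\le n}(Y_i-1)$ and $\tau=\inf\{n\ge1:H_n\ge0\}$. For iid blocks, $H$ is an integer walk with steps at least $-1$ and drift $\rho-1<0$. On finite words of blocks, $\mu^*$ denotes the measure that equals $\mu^{\otimes n}$ on words of length $n$.

**Descents.** To make a *descent*, draw ordinary blocks until $H$ first hits $-1$, then reverse their order. Its mean length is $1/(1-\rho)$, by Wald's identity.

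A concatenation of $j$ independent descents is distributed as the reversed first-passage path to $-j$. Reversal preserves $\mu^*$ and maps these first-passage words onto
$$D_j=\{\text{words of any length }n:\ H_1,\dots,H_n<0,\ H_n=-j\}.$$
So the concatenation has law $\mu^*$ restricted to $D_j$. The set $D_0$ contains only the empty word.

**Ascents.** Suppose $\rho>0$. To make an *ascent*, draw a block $\beta$ from $Y\mu/\rho$ and choose $j$ uniformly in $\{0,\dots,Y(\beta)-1\}$. Output $j$ descents followed by $\beta$.

The factors $Y(\beta)$ and $1/Y(\beta)$ cancel. So an ascent has law $\mu^*/\rho$, restricted to the words formed by an element of some $D_j$ followed by a block with $Y>j$. These are exactly the words that end at time $\tau$. Hence $P(\tau<\infty)=\rho$, and an ascent is distributed as the path up to $\tau$ given $\tau<\infty$. If $\rho=0$, then $\tau=\infty$ almost surely and no ascents are needed.

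**The path given $\tau=\infty$.** This path visits every level $-j$ a last time. The event that $\tau=\infty$ and this last visit occurs at time $n$ is the intersection of two independent events:

- the first $n$ blocks form a word in $D_j$;
- $H_k<H_n$ for all $k>n$.

The second has probability $P(\tau=\infty)$. So, given $\tau=\infty$, the path up to its last visit to $-j$ is distributed as $j$ independent descents. This holds for every $j$, so the whole path is a concatenation of iid descents.

**The procedure.** Toss a coin with heads probability $\rho$ until the first tail, and output an ascent for each head. This is the first piece, which may be empty. Each later piece is one descent. By the strong Markov property at the successive weak ascending ladder times of $H$, the blocks produced are iid with law $\mu$.

After a piece ends, $H$ never exceeds its current value. Since $\Delta\le h(Y-1)$, neither does $S$ at the ends of later blocks. Inside a block, $S$ exceeds its value at the end of that block by at most $mK$. So $B=mK$ works.

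Finally, an ascent contains on average $E[Y(Y-1)]/(2\rho)$ descents. This is finite if $EV^2<\infty$. ∎

*Remark.* The constants $K,\delta,m$ need only satisfy inequalities, and the exact value of $\rho$ can be dispensed with. The acceptance step above is a coin of probability $p=\rho/C$, where $C=E\bar Y=2+m(K+v)/h$. For known $C>1$ and $Cp\le1/2$, Huber's Bernoulli factory [7, Theorem 1] makes a $Cp$-coin from at most $19C$ such coins on average.

## 5. The direct sampler: proof of Theorem 1

Fix $K\ge\max(a,v)$ and $\delta>0$ with $Ex_K\le-\delta$. Put $\xi_j=(A_{-j},V_{-j})$ for $j\ge1$. Take $S$ and $B$ from Lemma 3 with $x=x_K$, and $r$ from Lemma 2 with $M=B+cK$.

Call $\nu\ge r$ a *renovation index* if $S_j\le S_\nu+B$ for all $j\ge\nu$ and the pairs $\xi_{\nu-r+1},\dots,\xi_\nu$ are good.

**Proposition 4.**

(a) *Let $\nu$ be a renovation index. If $k\ge\nu$ and $\|w\|+S_k\le S_\nu+B$, then $W_{-k,r-\nu}(w)=W_{-\nu,r-\nu}(0)$, and this vector has first coordinate $0$. In particular, this holds for $w=0$ and every $k\ge\nu$.*

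(b) *Almost surely, infinitely many pieces end in $r$ good pairs, and hence at a renovation index. If $EV^2<\infty$, the first such piece is reached at finite expected cost. In particular, the least renovation index then has finite mean.*

*Proof.* (a) Iterating Lemma 1 gives
$$\|W_{-k,-\nu}(w)\|\le cK+\max\Big\{\|w\|+S_k-S_\nu,\ \max_{\nu\le j\le k}(S_j-S_\nu)\Big\}\le M.$$
Now apply Lemma 2.

(b) A good pair has $x_K\le v/c-a\le Ex_K\le-\delta$. So a block of good pairs has $Y=0$ and forms a descent by itself. Split the pieces after the first into batches of $r$. The batches are iid, have finite expected cost, and consist entirely of good pairs with positive probability. So infinitely many are entirely good, and Wald's identity bounds the expected cost of reaching the first. ∎

By (a) and (O), all queues started empty before $t_{-\nu}$ have the same workload vectors from customer $r-\nu$ on. They also have the same states from time $t_{r-\nu}<0$ on. By (b), $\nu$ can be taken arbitrarily large. So the sequences defining $W_n$ and $Z(t)$ are eventually constant. The limits commute with shifts of the input, and are therefore stationary.

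The same argument shows that the following algorithm returns $(W_0,Z(0))$.

> **Algorithm.**
> 1. Generate $\xi_1,\xi_2,\dots$ by Lemma 3, until a piece ends at an index $\nu\ge r$ with the last $r$ pairs good.
> 2. Independently draw $t_0$ and $V_0$.
> 3. Feed customers $-\nu,\dots,0$ into an empty queue. Return the vector seen by customer $0$ and the state at time $0$.

Step 3 costs $O(\nu)$ for fixed $c$. Termination and the cost bound follow from (b). ∎

This stopping rule is chosen to keep the proof short. I make no claim about its speed in practice.

## 6. The vacation system: proof of Theorem 2

Since $Ex_K<0$, we can fix $b$ with $v/c<b<E\min(A,K)$.

### The service times

Fix $k$. Condition on the arrivals and on all activities begun before $t_k$, including their end times. The later activity lengths of the servers are iid copies of $V$. Reveal them in order of their starting times.

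Before a length is revealed, we already know its server, its starting time and which customer, if any, it serves. Each length therefore has the law of $V$ given everything revealed earlier. In particular, $V_k,V_{k+1},\dots$ are iid and independent of the arrivals. Since $k$ is arbitrary, this holds for the whole sequence, and §5 applies to this input.

### Fact I

Label the arrival process $0$ and the servers $1,\dots,c$. For each process, draw the gap that covers the origin, and draw later gaps as needed. Generate the earlier gaps by Lemma 3, using $x=b-\min(A,K)$ for the arrivals and $x=V/c-b$ for the servers. Let $B'$ be the larger of the two resulting constants.

Let $N^i(s)$ count the points of process $i$ in $(-s,0]$. As in [2], write $X=\sum_{i=0}^cX^i$, where
$$X^0(s)=N^0(s)-s/b,\qquad X^i(s)=s/(cb)-N^i(s)\quad(i\ge1).$$
Each $X^i$ tends to $-\infty$.

Suppose a piece of process $i$ ends at the point $-u_i$, and the process has $j$ points in $(-s,-u_i]$. Lemma 3 gives $s-u_i\ge(j-1)b-B'$ if $i=0$, and $s-u_i\le c(jb+B')$ if $i\ge1$. In both cases,
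$$X^i(s)\le X^i(u_i)+1+B'/b\qquad\text{for all }s\ge u_i.$$
Add pieces to all the processes until every $u_i$ exceeds $t$ and these $c+1$ bounds sum to at most $X(t)$. Then $\sup_{s\ge t}X(s)$ is the maximum of $X$ over $[t,\max_iu_i]$, which finitely many more pieces determine. To increase $t$, continue the same procedure.

### Fact II

The epoch $y_{n+1}^i$ comes strictly after both $t_{n+1}$ and $\sigma_n$. The first epoch of server $i$ strictly after $\sigma_n$ is $y_n^i$, except for the server that takes customer $n$. That server has the smallest $y_n^i$, and its next epoch is $y_n^i+V_n$. Hence
$$\widehat W_{n+1}\ge\Phi(\widehat W_n;A_n,V_n).$$
By monotonicity, $W_{j,k}(0)\le\widehat W_k$ for all $j\le k$. Letting $j\to-\infty$ gives $0\le W_k\le\widehat W_k$. Now apply the monotone map $W_{k,n}$.

### Fact IV

Suppose (2) holds. By Fact II, both vectors in (2) equal $W_n$. Hence $W_{\kappa,j}(0)=W_j$ for all $j\ge n$.

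Start a GI/GI/c queue at $t_\kappa$ with the waiting customers and residual activity times of the vacation system. No vacation begins while customer $\kappa$ waits, so the two systems agree until $\sigma_\kappa$. In this queue, customer $\kappa$ therefore sees $\widehat W_\kappa$, and customer $n$ sees $W_n$. By §5, $W_n$ and $Z(0)$ belong to a queue started empty sufficiently early. So (O) and (2) show that the state at time $0$ is $Z(0)$.

### The vectors $\widehat W_n$, $n\le0$, have a common law with finite mean

The vector $\widehat W_n$ is a fixed function of $(A_{n-j})_{j\ge1}$ and of the server processes seen from $t_n$. Those processes are stationary and independent of the arrivals. So the law of $\widehat W_n$ is the same for all $n\le0$.

Put $R_0=\sup_{j\ge0}\sum_{l=1}^j(b-A_{-l})$. For server $i$, let $R_i$ be the length of its activity covering $t_0$, plus two suprema. These are the suprema of the partial sums of $(\text{length}-cb)$ over the activities after it, and over the activities before it read backwards. Empty sums are allowed. The covering activity has mean $EV^2/v$, so (K) gives $ER_i<\infty$ for all $i$.

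The supremum in (1) is attained, so $Q_v$ vanishes at some time before $t_0$. Let $-j\le0$ be the last customer up to $0$ who finds nobody waiting. The epochs in $(t_{-j},\sigma_0)$ are exactly $\sigma_{-j},\dots,\sigma_{-1}$.

If server $i$ owns $j_i$ of these epochs, then $[t_{-j},y_0^i]$ is covered by $j_i+1$ of its consecutive activities, one of which covers $t_0$. Therefore
$$y_0^i-t_{-j}\le cbj_i+R_i,\qquad\text{while}\qquad t_0-t_{-j}\ge bj-R_0.$$
Subtract and sum over $i$, using $\sum_i j_i=j$:
$$\|\widehat W_0\|\le\sum_{i=1}^c(y_0^i-t_0)\le cR_0+\sum_{i=1}^cR_i.$$
Hence $E\|\widehat W_0\|<\infty$.

### Fact III and $ET<\infty$

By Fact I and (1), the test (2) can be carried out for each $\kappa$ in turn.

Let $\nu$ be the least renovation index, and put
$$\zeta=\sup_{k\ge0}(S_k+k\delta/2),\qquad J=\#\{k\ge1:\|\widehat W_{-k}\|>k\delta/4\}.$$
All three have finite mean. For $\nu$ this is Proposition 4(b), for $\zeta$ it is (K), and
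$$EJ=\sum_{k\ge1}P(\|\widehat W_0\|>k\delta/4)\le4E\|\widehat W_0\|/\delta.$$

Let $k_0=\lceil4(K\nu+\zeta)/\delta\rceil$. Since $\delta\le K$, we have $k_0\ge\nu$. Some $k\in[k_0,k_0+J]$ satisfies $\|\widehat W_{-k}\|\le k\delta/4$. For this $k$,
$$\|\widehat W_{-k}\|+S_k\le\zeta-k\delta/4\le-K\nu\le S_\nu.$$
By Proposition 4(a), $\kappa=-k$ passes, with $n=r-\nu$. This proves Fact III. Moreover,
$$T\le-t_{-k}\le-t_0+2a(k_0+J)+\sup_{j\ge0}\sum_{l=1}^j(A_{-l}-2a).$$
The first term has mean $EA^2/(2a)$, the second has finite mean as just shown, and the third has finite mean by (K). Hence $ET<\infty$. ∎
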